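# Finite-Memory Flux-Form Closure of Multiscale PDEs at Every Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a coarse-grained PDE solution can be forecast from its own recent history. Flux-form neural operators with finite memory perform well on this task, but the truncation of the Mori–Zwanzig memory on which they rest has been an assumption. We prove a closure estimate for analytic dissipative systems, including the Kuramoto–Sivashinsky and two-dimensional Navier–Stokes equations. It holds for every spectral cutoff, sampling step and ergodic invariant measure. From $m+1$ resolved snapshots with noise level $\delta$, the resolved field can be forecast with error $O(\delta+e^{-cm})$ with high probability. The error grows with lead time at any prescribed positive rate above the top Lyapunov exponent. We assume no hyperbolicity, mixing, genericity or determining-mode condition. The estimate gives a memory-length rule and an error bound for trained flux-form operators. It also gives one conservative model that is bounded for all time and has $O(\delta)$ error in both forecasts and long-time statistics.

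**Keywords:** Multiscale dynamics; Closure modeling; Flow map learning; Neural operators; Memory length

## 1. Introduction

Simulations of turbulence and other multiscale phenomena can usually afford only the largest scales of motion. Once the small scales are filtered out, the remaining variables no longer obey a closed equation. The Mori–Zwanzig (MZ) formalism [2] represents the missing effect by an integral over the whole resolved past and a fluctuation driven by the unresolved state.

Equation-free learning replaces this representation by a map from a finite resolved history to the resolved future [3,4]. Chen [1] builds such a map as a spatiotemporal neural operator in flux form, and reports accurate and statistically faithful rollouts at low cutoffs. That work proves conservation and a mode-weighting identity. It drops the fluctuation and truncates the memory by assumption, and selects the memory length by a decorrelation heuristic. Its accuracy and stability claims are empirical.

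Existing guarantees need additional hypotheses. Determining-mode and filtering results [8,9] require enough observed modes to control the unresolved ones. The noise-level bounds of Paulin et al. [10] concern finite-dimensional systems whose observations identify the state. Delay-embedding theorems [11,12], and the prediction theorems of Barański, Gutman and Śpiewak [13], apply to generic observables, so they do not cover a prescribed Fourier filter. Kukavica and Robinson [14] use analyticity to distinguish attractor states by exact point values at generically chosen sample points. Information-theoretic bounds [15,16] give general rates of order $1/m$ relative to the full-history predictor, without showing that this predictor is accurate.

Recent work on learned closures leaves the same question open. Liu and Xiu [6] postulate exponentially diminishing ambiguity of finite histories and ask when it can be verified. In the rollout bounds of Armegioiu [5], the memory error enters as an input. Wang et al. [7] obtain accurate statistics for hyperbolic attractors, and argue that closure targets remain multivalued even when history is supplied.

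In this work we prove that, for states drawn from an ergodic measure, finite memory suffices at every cutoff. With probability at least $1-p$, the forecast error at step $k$ is at most
$$Ce^{\Lambda k}\big(\delta+e^{-cm}\big),$$
where $\Lambda$ is any positive number above the top Lyapunov exponent. The proof never reconstructs the full state, which the resolved modes need not determine. It first shows that the resolved past controls the resolved future along unstable manifolds. An entropy count then shows that knowing which unstable manifold one is on is of almost no use for forecasting.

Our main contributions are:

- **Closure at every cutoff.** Theorem 1 proves the estimate above with an explicit rate $c$. Its linear dependence on $\delta$ and its growth exponent cannot be improved in general.
- **A proved memory length.** A memory of order $\log(1/\delta)$ suffices, with a prefactor given by the attractor dimension, the Lyapunov spectrum, the horizon and the confidence level.
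- **A guarantee for trained operators.** Theorem 2 extends the estimate to any flux-form model, up to its excess risk.
- **Stable and statistically accurate rollout.** Theorem 3 gives one model, learnable from a single filtered trajectory, with pathwise and long-time guarantees.

Section 2 fixes the setting. Section 3 contains the results and proofs. Section 4 treats the benchmark equations and sharpness, and Section 5 discusses limitations.

## 2. Setup and preliminaries

### 2.1. Coarse-graining and observed histories

Let $\mathcal H$ be a separable real Hilbert space and $S:\mathcal H\to\mathcal H$ the solution map over one sampling step $\Delta$. We assume:

- **(A1)** $S$ is real-analytic on $\mathcal H$.
- **(A2)** There is a compact set $\mathcal A=S(\mathcal A)$ on which $S$ is injective, and $DS(u)$ is compact and injective for $u\in\mathcal A$.

Such a set has finite box dimension [21]. Fix $d\ge1$ such that $\mathcal A$ can be covered by $O(\beta^{-d})$ sets of diameter $\beta\le1$. Let $\mu$ be any $S$-ergodic probability measure on $\mathcal A$.

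The coarse-graining operator is any bounded linear map $\mathcal P:\mathcal H\to V$ into a finite-dimensional Euclidean space. For $u\sim\mu$ and $t\in\mathbb Z$, write $u_t=S^tu$ and $\bar u_t=\mathcal Pu_t$.

An *observation scheme of level $\delta\ge0$* is a sequence $y_t=O(\bar u_t,\omega_t)\in V$ with
$$\mathbb E|y_0-\bar u_0|\le\delta.$$
Here $O$ is Borel, and $(\omega_t)$ is a stationary sequence in a standard Borel space, independent of $u$. Exact data, rounding and additive noise are all included. A predictor maps $y_{-m},\dots,y_0$ to estimates of $\bar u_1,\dots,\bar u_n$. In the notation of [1], $T_{\rm in}=m\Delta$ and $T_{\rm out}=n\Delta$.

By compactness, $S$ extends to a bounded holomorphic map on a uniform neighborhood of $\mathcal A$ in the complexification $\mathcal H_{\mathbb C}$. Set $N_u(w)=S(u+w)-Su-DS(u)w$. There are $\rho>0$ and $L\ge1$ such that, for $u\in\mathcal A$ and $\|w\|<\rho$,
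$$\|DN_u(w)\|\le L\|w\|,\qquad \|S(u+w)-Su\|\le L\|w\|.\tag{1}$$
Enlarging $L$, we also take $S$ to be $L$-Lipschitz on $\mathcal A$.

### 2.2. Lyapunov exponents and adapted norms

We use the multiplicative ergodic theorem for compact injective cocycles in its standard tempered form [17–19]. Let $\lambda_1$ be the top exponent. Almost everywhere there is a measurable invariant splitting $\mathcal H=E^+(u)\oplus E^-(u)$, with projections $\Pi^\pm_u$. The space $E^+$ has finite dimension $q\ge0$ and carries the positive exponents. The space $E^-$ carries all the others, including any zero exponents.

Fix $0<\chi<\chi'$ smaller than every positive exponent. For each $\kappa>0$, define on $\mathcal H_{\mathbb C}$
$$|w|_u=\max\Big\{\sup_{j\ge0}e^{\chi'j}\|DS^{-j}(u)\Pi_u^+w\|,\ \sup_{j\ge0}e^{-\kappa j}\|DS^j(u)\Pi_u^-w\|\Big\}.$$
The theorem provides a measurable $\ell=\ell_\kappa\ge1$ with
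$$\tfrac12\|w\|\le|w|_u\le\ell(u)\|w\|,\qquad \ell(S^{\pm1}u)\le e^\kappa\ell(u).\tag{2}$$
In these norms $DS$ expands $E^+$ by at least $e^{\chi'}$ and expands $E^-$ by at most $e^\kappa$. The norm on $E^+$ does not depend on $\kappa$. Invariant null sets are discarded throughout.

## 3. Finite-memory closure framework

### 3.1. Resolved histories along unstable directions

We first record the classical Lyapunov–Perron construction in holomorphic form.

**Property 1 (Analytic unstable discs).** *For almost every $u$ there are holomorphic maps $\gamma_u^j$, $j\le0$, from a ball about $0$ in $E^+(u)_{\mathbb C}$ to $\mathcal H_{\mathbb C}$. They are real on real points, depend measurably on $u$, and satisfy*
$$S\gamma_u^{j-1}=\gamma_u^j,\qquad \Pi_u^+(\gamma_u^0(\xi)-u)=\xi,\qquad \|\gamma_u^j(\xi)-u_j\|\le K(u)e^{\chi j}\|\xi\|.$$
*The derivative $D\gamma_u^0(0)$ is the inclusion. There is a real local biholomorphism $\phi_u$, fixing $0$, such that near $0$*
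$$\gamma_{Su}^0\circ\phi_u=S\gamma_u^0,\qquad \gamma_{Su}^{j-1}\circ\phi_u=\gamma_u^j\quad(j\le0).\tag{3}$$

*Proof.* Take $\kappa=\chi/2$. Consider sequences $\mathbf w=(w_j)_{j\le0}$ with finite norm $\|\mathbf w\|=\sup_je^{-\chi j}|w_j|_{u_j}$, and put $D^{j,i}=DS^{j-i}(u_i)$. For small $\mathbf w$, the points $u_j+w_j$ form an orbit with $\Pi^+w_0=\xi$ exactly when
$$w_j=D^{j,0}\xi-\sum_{i=j}^{-1}D^{j,i+1}\Pi^+N_{u_i}(w_i)+\sum_{i<j}D^{j,i+1}\Pi^-N_{u_i}(w_i).$$
By (1) and (2), the map $\mathbf w\mapsto(N_{u_i}(w_i))_i$ has Lipschitz constant $O(r\ell(u))$ on the ball of radius $r$ in this weighted norm. Both sums define bounded operators, since $\kappa<\chi<\chi'$.

The right side is therefore a contraction on a small ball. Its Picard iterates are holomorphic in $\xi$, real for real $\xi$, and measurable in $u$. They converge uniformly to $w_j(\xi)=D^{j,0}\xi+O(\|\xi\|^2)$. Set $\gamma_u^j=u_j+w_j$.

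Uniqueness of small solutions gives (3) with $\phi_u(\xi)=\Pi^+_{Su}(S\gamma_u^0(\xi)-Su)$. Its derivative at $0$ is $DS(u)|_{E^+}$, which is invertible. ∎

Define $g_u^j=\mathcal P\gamma_u^j$ for $j\le0$ and $g_u^j=\mathcal PS^j\gamma_u^0$ for $j>0$. By (A1), all these functions are analytic on the whole real ball.

**Property 2 (The resolved past fixes the resolved future).** *The following holds for almost every $u$. Let $F$ be a connected analytic submanifold of the real ball, containing $0$. If $g_u^j$ is constant on $F$ for all $j\le0$, then it is constant on $F$ for all $j$.*

*Proof.* Fix $k$. Let $\mathcal J_s(u)$ be the linear span of the order-$k$ Taylor polynomials at $0$ of the components of $g_u^j-g_u^j(0)$, $j\le s$. By (3), composition with $\phi_u$ identifies $\mathcal J_s(Su)$ with $\mathcal J_{s+1}(u)$.

Hence the bounded measurable function $D(u)=\dim\mathcal J_0(u)$ satisfies $D(Su)\ge D(u)$. Both sides have the same integral, so they agree almost everywhere. It follows that $\mathcal J_s(u)=\mathcal J_0(u)$ for all $s\ge0$ and all $k$, for almost every $u$.

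For $j>0$, each component of $g_u^j-g_u^j(0)$ thus agrees to any given order with a linear combination of functions that vanish on $F$. Its restriction to $F$ is flat at $0$ and analytic, so it vanishes. ∎

### 3.2. Stable dependence on the recent history

Property 2 is qualitative. A bound linear in the noise needs a constant-rank structure, which may fail on the full disc. We obtain it on a submanifold by adjoining Jacobian minors, as in the Thom–Boardman construction [22].

Given holomorphic maps $\psi^j(z)$, $j\le0$, a *history polynomial* is an integer polynomial in finitely many derivatives $\partial_z^\alpha(\mathcal P\psi^j)_i$. Here $i$ indexes an orthonormal basis of $V$. History polynomials form a countable ring that is closed under differentiation.

**Property 3 (Common coordinates).** *There are a set $\Gamma$ of positive measure, a bounded linear map $\pi:\mathcal H\to\mathbb R^q$, a ball $\mathbb D\subset\mathbb C^q$ with real center, a constant $K\ge1$, history polynomials $f=(f_1,\dots,f_a)$, and a list $h=(h_1,\dots,h_{a'})$ of distinct components of the $\mathcal P\psi^j$, such that the following hold for all $u\in\Gamma$.*

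*(a) We have $\pi u\in\mathbb D$. The maps $\psi_u^j=\gamma_u^j\circ(\pi\gamma_u^0)^{-1}$ are holomorphic on the doubled ball $2\mathbb D$, which contains every $z$ with $|z-\pi u|\le1/K$. On $2\mathbb D$, the map $\psi_u^0$ is $K$-Lipschitz and*
$$\|\psi_u^j(z)-u_j\|\le Ke^{\chi j}|z-\pi u|.$$

*(b) If $w\in\mathcal H_{\mathbb C}$ and $\pi w=0$, then $|\Pi^+w|_u\le\|\Pi^-w\|$.*

*(c) Let $\Theta_u$ denote $(f,h)$ evaluated on $\psi_u$. Its $f$-part vanishes at $\pi u$. For every real $z$ with $|z-\pi u|\le1/K$ there is a real $z'\in2\mathbb D$ with*
$$|z-z'|\le K|\Theta_u(z)-\Theta_u(\pi u)|,\qquad \mathcal PS^k\psi_u^0(z')=\bar u_k\quad(k\ge0).$$

*Proof.* Fix a typical $u$. Condition (b) holds for every $\pi$ close to $\Pi_u^+$ followed by an isomorphism onto $\mathbb R^q$. We may therefore choose $\pi$ from a fixed countable dense family. By (b), $\pi$ is injective on $E^+(u)_{\mathbb C}$. The inverse function theorem and Property 1 give (a), with a rational ball and an integer $K$.

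Let $\mathfrak p$ be the set of history polynomials that vanish at $\pi u$. Choose $f_1,\dots,f_a\in\mathfrak p$ with independent differentials at $\pi u$, with $a$ maximal. Near $\pi u$, the set $M=\{f=0\}$ is an analytic manifold.

We claim that every element of $\mathfrak p$ vanishes on $M$ near $\pi u$. Order the coordinates so that $\det\partial f/\partial(z_1,\dots,z_a)\ne0$ at $\pi u$. For $i>a$, define the vector field
$$X_ig=\det\frac{\partial(f_1,\dots,f_a,g)}{\partial(z_1,\dots,z_a,z_i)}.$$
These fields annihilate $f$ and form a frame of $M$ near $\pi u$. By maximality of $a$, each $X_i$ maps $\mathfrak p$ into $\mathfrak p$. All iterated derivatives along $M$ of any $g\in\mathfrak p$ therefore vanish at $\pi u$. Analyticity proves the claim.

Next choose a maximal list $h$ of components of the $\mathcal P\psi_u^j$, $j\le0$, such that $df,dh$ are independent at $\pi u$. Let $g$ be any component of any $\mathcal P\psi_u^j$, $j\le0$. The minors of order $a+a'+1$ of the Jacobian of $(f,h,g)$ lie in $\mathfrak p$, so they vanish on $M$. Hence $g$ is constant on the connected local fibre
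$$F=\{z\text{ real}:\Theta_u(z)=\Theta_u(\pi u)\}\subset M.$$
By Property 2, the resolved future is also constant on $F$.

Complete the submersion $\Theta_u$ to a local coordinate system. Given $z$, reset its $\Theta_u$-coordinates to $\Theta_u(\pi u)$. This produces $z'\in F$ and proves (c), after enlarging $K$.

Every choice was made from a countable list. The choices use only Taylor coefficients and bounds that are measurable in $u$, and these also control the radii in the inverse function theorem. Some single choice therefore works on a set $\Gamma$ of positive measure. ∎

Let $J$ be the largest lag occurring in $f$ or $h$, with $J=0$ if there is none. The objects $\Gamma,K,J$ are now fixed, and do not depend on the $\kappa$ used below.

The next step compares states on different unstable discs. It uses the return-time partition of Mañé [20].

**Property 4 (Forecasting with a known itinerary).** *Let $0<\kappa\le\chi/4$, and suppose $\Gamma'=\Gamma\cap\{\ell_\kappa\le\ell_0\}$ has positive measure. There are a countable partition $\mathcal Q$ of finite entropy and a constant $C_*$ with the following property.*

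*Suppose $t-s\ge J$ and $u_s,u_t\in\Gamma'$, and that $u_j,v_j$ share a cell of $\mathcal Q$ for $s\le j\le t$. Then some $v^*\in\mathcal H$ satisfies $\mathcal PS^kv^*=\bar u_{t+k}$ for all $k\ge0$, and*
$$\|v_t-v^*\|\le K^2\sum_{j=t-J}^t|\bar u_j-\bar v_j|+C_*e^{2\kappa(t-s)}\big(\|u_s-v_s\|+e^{-\chi(t-s)}\big).\tag{4}$$

*Proof.* Shift time so that $t=0$.

*A cone estimate.* Put $\theta=e^{2\kappa}-e^\kappa$, so that $e^{\chi'}-\theta\ge e^{2\kappa}$. By (1) and (2), for small $r_0$ the map $N_u$ is $\theta$-Lipschitz in the adapted norms on $\{|w|_u\le r_0/\ell(u)\}$. Call these balls, centered at the $u_j$, the tube.

Let $e_j$ be the difference of two complex orbit segments in the tube, for $s\le j\le0$, and write $e_j^\pm=\Pi^\pm e_j$. If $|e_j^+|>|e_j^-|$, then
$$|e_{j+1}^+|\ge e^{2\kappa}|e_j^+|>|e_{j+1}^-|.$$
Thus $|e_0^+|\le|e_0^-|$ forces the same inequality at all earlier times. In that case $|e_{j+1}|\le e^{2\kappa}|e_j|$, and so
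$$\|e_j\|\le2\ell_0e^{2\kappa|s|}\|e_s\|\qquad(s\le j\le0).\tag{5}$$

*The partition.* Put $b=\min\{1/K,\ r_0/(2\ell_0^2K)\}$. Let $\mathcal A\setminus\Gamma'$ be one cell. For each $k\ge1$, divide the points of $\Gamma'$ with first return time $k$ into cells of diameter at most
$$r_0(2\ell_0^2)^{-1}(Le^{2\kappa})^{-k},$$
whose $\pi$-images have diameter at most $b$. This needs $e^{O(k)}$ cells. The return time has finite mean by Kac's lemma, so the entropy is finite.

At $i$ steps after a visit to $\Gamma'$, and up to the next visit, we have $\ell\le\ell_0e^{\kappa i}$. Two points that shared a cell at that visit are then at adapted distance at most $r_0e^{-\kappa i}/(2\ell_0)$. Hence $v_j$ lies in the tube of half the radius for $s\le j\le0$. Also $v\in\Gamma'$ and $|\pi u-\pi v|\le b$.

*Comparing the discs.* Let $z\in\mathbb C^q$ with $|z-\pi v|\le b$. By Property 3(a), the choice of $b$ and $2\kappa\le\chi$, both orbits $\psi_u^j(z)$ and $\psi_v^j(z)$ stay in the tube. Their difference at time $0$ lies in $\ker\pi$, so Property 3(b) allows us to use (5). At time $s$ their distance is at most $\|u_s-v_s\|+3e^{\chi s}$. Therefore
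$$\|\psi_u^j(z)-\psi_v^j(z)\|\le6\ell_0\zeta,\qquad \zeta=e^{2\kappa|s|}\big(\|u_s-v_s\|+e^{\chi s}\big).\tag{6}$$
Cauchy's estimates on this ball give $|\Theta_u(\pi v)-\Theta_v(\pi v)|=O(\zeta)$.

The $f$-parts of $\Theta_v(\pi v)$ and $\Theta_u(\pi u)$ both vanish. Their $h$-parts are corresponding components of $\bar v_j$ and $\bar u_j$. Hence
$$|\Theta_u(\pi v)-\Theta_u(\pi u)|\le\sum_{j=-J}^0|\bar u_j-\bar v_j|+O(\zeta).$$
Apply Property 3(c) with $z=\pi v$ and set $v^*=\psi_u^0(z')$. Since $v=\psi_v^0(\pi v)$, estimate (4) follows from (6) and the Lipschitz bound on $\psi_u^0$. ∎

### 3.3. Forecast error and memory length

Property 4 uses information about the full state that a coarse-grained model does not have. We now remove it. The entropy balance below is a finite-window form of Pinsker's formula [23]. Averaging a chain rule over the window is also the mechanism of [15].

**Theorem 1 (Closure at every cutoff).** *Assume (A1)–(A2). Fix $p\in(0,1)$ and $\Lambda>\max\{\lambda_1,0\}$. There is a constant $C$ with the following property. For each $n\ge1$, put*
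$$c=\min\Big\{\frac\chi4,\ \frac p{36\,nd}\Big\}.$$
*There are $m_0$ and $\delta_0>0$ such that, for every $m\ge m_0$ and every observation scheme of level $\delta\le\delta_0$, some Borel map $G:V^{m+1}\to V^n$ satisfies*
$$\mathbb P\Big(|G_k(y_{-m},\dots,y_0)-\bar u_k|\le Ce^{\Lambda k}\big(\delta+e^{-cm}\big)\ \text{ for }1\le k\le n\Big)\ge1-p.\tag{7}$$
*The constant $C$ is independent of $n$, $m$, $\delta$ and the scheme.*

*Proof.* By ergodicity, choose $R$ so that a window of $R+1$ consecutive times misses $\Gamma$ with probability at most $p/100$. This $R$ is independent of $n$.

Set $\kappa=c/4$. Choose $\ell_0$ so large that such a window misses $\Gamma'$ with probability at most $p/50$. Take $\mathcal Q$ from Property 4, and let $Q_t$ be the cell containing $u_t$.

Partition $\mathcal A$ into $O(\beta^{-d})$ sets of diameter at most $\beta=e^{-2cm}$, and let $B$ be the set containing $u_0$. Its entropy satisfies $H(B)\le2cdm+O(1)$. We work forward from time $0$, with
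$$Z_t=(B,Q_0,\dots,Q_t),\qquad Y_t=(y_0,\dots,y_t).$$
All thresholds below are uniform over observation schemes.

*Step 1: forecasting with $Z_t$.* For $t\le m$, draw $v$ from the conditional law of $u$ given $(Z_t,Y_t)$, using independent randomness. Then $(v,Z_t,Y_t)$ and $(u,Z_t,Y_t)$ have the same law. In particular $v\sim\mu$, the states $u$ and $v$ share $B,Q_0,\dots,Q_t$, and
$$\mathbb E|\bar u_j-\bar v_j|\le2\delta\qquad(0\le j\le t).\tag{8}$$

Suppose $t\ge2R'+J$ and the orbit of $u$ visits $\Gamma'$ in both $[0,R']$ and $[t-R',t]$. Apply Property 4 between these visits, and advance the resulting point to time $t$ using (1). We obtain $v^*$ with $\mathcal PS^kv^*=\bar u_{t+k}$ for all $k\ge0$, and
$$\|v_t-v^*\|\le L^{R'}K^2\sum_{j=t-R'-J}^t|\bar u_j-\bar v_j|+C(R',n)\,\eta_t,\qquad \eta_t=e^{2\kappa t}\big(\beta+e^{-\chi t}\big),\tag{9}$$
provided the right side is below $\rho$. We draw two conclusions.

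**(F1)** Fix $l$ and $\varepsilon>0$. For suitable $t_0$, all large $m$ and all small $\delta$,
$$\mathbb P\Big(\max_{|k|\le l}|\bar v_{t+k}-\bar u_{t+k}|>\varepsilon\Big)\le\varepsilon\qquad(t_0\le t\le m).$$
To see this, first take $R'$ large enough that both visits occur with probability at least $1-\varepsilon/2$. Then use (8), (9), Markov's inequality, (1), and $\eta_t\le e^{-3cm/2}+e^{-\chi t_0/2}$.

**(F2)** There is $C_1$, independent of $n$, such that for large $m$, small $\delta$ and $m/2\le t\le m$, with probability at least $1-p/10$,
$$|\bar v_{t+k}-\bar u_{t+k}|\le C_1e^{\Lambda k}\big(\delta+e^{-cm}\big)\qquad(1\le k\le n).$$
Here take $R'=R$. Since $\chi\ge4c$, we have $\eta_t\le2e^{-3cm/2}$, so the last term in (9) is at most $e^{-cm}$ for large $m$. We exclude four events, each of probability at most $p/50$:

- either of the two windows misses $\Gamma'$;
- the sum in (9) exceeds $100(R+J+1)\delta/p$;
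- $\sup_ke^{-\Lambda k}\|DS^k(v_t)\|$ exceeds a fixed constant.

The last constant exists because $\Lambda>\lambda_1$ and $v_t\sim\mu$. By compactness of $\mathcal A$, for $k\le n$ and $\|v^*-v_t\|$ below a threshold depending on $n$,
$$\|S^kv^*-S^kv_t\|\le\big(\|DS^k(v_t)\|+1\big)\|v^*-v_t\|.$$
This proves (F2).

*Step 2: the new information in each symbol.* Let
$$h_*=H\big(Q_1\mid(Q_j)_{j\le0},\ (\bar u_j)_{j\in\mathbb Z}\big).$$
We show that, for suitable $t_0$, large $m$ and small $\delta$,
$$H(Q_{t+1}\mid Z_t,Y_t)\le h_*+cd/2\qquad(t_0\le t\le m).\tag{10}$$

Take nested finite grid partitions of a cube containing $\mathcal P\mathcal A$. Let their mesh tend to zero, and choose their boundaries to be null for the law of $\bar u_0$. Since $H(\mathcal Q)<\infty$, conditional entropy converges along increasing $\sigma$-algebras. So for one such grid and some $l$,
$$H(Q_1\mid Q_{-l},\dots,Q_0,D_{-l},\dots,D_l)\le h_*+cd/4,$$
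where $D_j$ is the grid cell containing $\bar u_j$. By stationarity, for $t\ge l$,
$$H(Q_{t+1}\mid Z_t,Y_t)\le h_*+cd/4+H(D_{t-l},\dots,D_{t+l}\mid Z_t,Y_t).$$
By (F1) and the null boundaries, the cells of $\bar v_{t-l},\dots,\bar v_{t+l}$ guess this block with arbitrarily small error probability. The block has a fixed finite alphabet. Fano's inequality therefore makes the last term at most $cd/4$, proving (10).

*Step 3: $Z_t$ says little about the next observations.* Put $a_t=H(Z_t\mid Y_t)$ and $i_t=I(Z_t;y_{t+1}\mid Y_t)$. The chain rule and (10) give
$$a_{t+1}=H(Z_t\mid Y_{t+1})+H(Q_{t+1}\mid Z_t,Y_{t+1})\le a_t-i_t+h_*+cd/2.$$
We have $a_{t_0}\le H(B)+(t_0+1)H(\mathcal Q)$. The observations are functions of $(\bar u_j)$ and the independent noise, so
$$a_m\ge H\big(Q_0,\dots,Q_m\mid(\bar u_j)_{j\in\mathbb Z}\big)\ge(m+1)h_*.$$
On summing, the terms in $h_*$ cancel. For large $m$,
$$\sum_{t=t_0}^{m-1}i_t\le2cdm+\tfrac12cdm+O(1)\le3cdm.$$

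Since $Z_t$ is a function of $Z_s$ for $s\ge t$,
$$I_t:=I(Z_t;y_{t+1},\dots,y_{t+n}\mid Y_t)\le\sum_{s=t}^{t+n-1}i_s.$$
For large $m$, the interval $[m/2,m-n]$ lies above $t_0$ and contains at least $m/3$ integers. One of them satisfies
$$I_t\le9ncd\le p/4.\tag{11}$$
Fix this $t$.

*Step 4: discarding $Z_t$.* By Markov's inequality and $\sum_ke^{-\Lambda k}<\infty$, there is $C_2$, independent of $n$, such that
$$|y_{t+k}-\bar u_{t+k}|\le C_2\delta e^{\Lambda k}\quad\text{for all }k\ge1\tag{12}$$
with probability at least $1-p/10$.

Write the forecast of Step 1 as $\Phi_k(Z_t,Y_t,U)$, with $U$ an independent uniform variable. Let $\mathcal B$ be the event that
$$|\Phi_k-y_{t+k}|>(C_1+C_2)e^{\Lambda k}\big(\delta+e^{-cm}\big)\quad\text{for some }k\le n.$$
By (F2) and (12), $\mathbb P(\mathcal B)\le p/5$.

Now replace $Z_t$ by a fresh sample $Z'$ from its conditional law given $Y_t$, and call the resulting law $\mathbb P'$. On the variables $(Z_t,Y_t,U,y_{t+1},\dots,y_{t+n})$, the relative entropy of $\mathbb P$ with respect to $\mathbb P'$ is $I_t$. The variational inequality for relative entropy, applied to $-\mathbf 1_{\mathcal B}$, gives
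$$I_t\ge-\mathbb P(\mathcal B)-\log\big(1-(1-e^{-1})\mathbb P'(\mathcal B)\big)\ge-\mathbb P(\mathcal B)+\tfrac12\mathbb P'(\mathcal B).$$
By (11), $\mathbb P'(\mathcal B)\le9p/10$.

Using (12) once more, $\Phi(Z',Y_t,U)$ meets the bound in (7), with $C=C_1+2C_2$, with probability at least $1-p$. It depends only on $Y_t$ and independent randomness. By Fubini's theorem, some fixed value of that randomness does at least as well. Shift time by $-t$. Since $t\le m$, this is a predictor of the required form. ∎

Theorem 1 supplies a memory length. For small $\delta>0$, the truncation error is at most the noise contribution once
$$T_{\rm in}\ge\max\Big\{\frac{4\Delta}\chi,\ \frac{36\,d\,T_{\rm out}}p\Big\}\log\frac1\delta.\tag{13}$$
Neither the cutoff nor a decorrelation time appears in (13). The cutoff affects only $C$, $m_0$ and $\delta_0$.

**Remark 1.** Take $\delta=0$, let $m\to\infty$, and then let $p\to0$. The sampled resolved past then determines the sampled resolved future almost surely. The MZ fluctuation need not vanish, but it leaves no randomness in the forecast once that past is known. In particular, the multivaluedness discussed in [7] does not produce an error floor for resolved forecasts under $\mu$ as the memory grows.

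### 3.4. Trained flux-form operators

Now let $V$ be the space of mean-zero trigonometric polynomials below a cutoff, with the $L^2$ norm or a Sobolev norm. The update of [1] is
$$G_k=y_0-k\Delta\,\nabla\cdot\Psi_k(y_{-m},\dots,y_0).\tag{14}$$
By the divergence theorem, mass in a subdomain changes only through its boundary. Every predictor with values in $V^n$ has this form, with
$$\Psi_k=(k\Delta)^{-1}\nabla(\nabla^2)^{-1}(y_0-G_k).$$
So Theorem 1 holds within the flux-form class.

Define $\|w\|_\Lambda=\max_{k\le n}e^{-\Lambda k}|w_k|$ and $\bar{\mathbf u}=(\bar u_1,\dots,\bar u_n)$. The risk and excess risk of a predictor are
$$\mathcal L(G)=\mathbb E\|G-\bar{\mathbf u}\|_\Lambda,\qquad \mathcal E(G)=\mathcal L(G)-\inf_{G'}\mathcal L(G'),$$
where the infimum is over all Borel predictors. The norm is not squared, so we can use the familiar robustness of medians [24].

**Theorem 2 (Error of a trained model).** *Take $C,c,m_0,\delta_0$ from Theorem 1 with $p/8$ in place of $p$. For $m\ge m_0$ and $\delta\le\delta_0$, every predictor (14) satisfies, with probability at least $1-p$,*
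$$|G_k-\bar u_k|\le e^{\Lambda k}\Big(5C\big(\delta+e^{-cm}\big)+\frac8p\,\mathcal E(G)\Big)\qquad(1\le k\le n).$$

*Proof.* Let $G^0$ be the predictor of Theorem 1, and put $r=C(\delta+e^{-cm})$. Call a history good if, conditionally on it, $\|G^0-\bar{\mathbf u}\|_\Lambda\le r$ has probability $\alpha\ge3/4$. Histories are good with probability at least $1-p/2$.

Let $e$ be the positive part of the conditional risk of $G$ minus that of $G^0$. Comparing $G$ with the predictor that picks the better of the two at each history gives $\mathbb Ee\le\mathcal E(G)$.

At a good history, with $D=\|G-G^0\|_\Lambda$, the triangle inequality gives
$$e\ge\alpha(D-2r)-(1-\alpha)D\ge D/2-2r.$$
Moreover, $e\le4\mathcal E(G)/p$ with probability at least $1-p/4$, and $\|G^0-\bar{\mathbf u}\|_\Lambda\le r$ with probability at least $1-p/8$. On the intersection of these three events, the error is at most $D+r\le5r+8\mathcal E(G)/p$. ∎

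The bound separates noise, memory truncation and learning error. It applies to any architecture, including that of [1]. Sigmoidal networks acting on the resolved Fourier coefficients are dense in $L^1$ [25], so fluxes of that form can make $\mathcal E(G)$ arbitrarily small.

### 3.5. Autoregressive rollout

A finite-horizon bound does not by itself control indefinite rollout. For that we combine Theorem 1 with Shannon's finite-order Markov approximation [26].

Round $\bar u_t$ to a lattice in $V$, so that $|y_t-\bar u_t|\le\delta$ with $\delta>0$. Start from $\hat y_t=y_t$ for $-m\le t\le0$. At each step, draw the next snapshot from the law of $y_1$ given $(y_{-m},\dots,y_0)$, evaluated at the last $m+1$ model snapshots. Each step can be written in the flux form (14).

**Theorem 3 (Stability, statistics and forecast accuracy).** *Take $C,c,m_0,\delta_0$ from Theorem 1 with $p/2$ in place of $p$. Let $\delta\le\delta_0$ and $m\ge n+\max\{m_0,\ c^{-1}\log(1/\delta)\}$.*

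*(i) Almost surely, every $m+2$ consecutive snapshots of the rollout lie within $\delta$ of a true resolved trajectory segment on $\mathcal A$. In particular, the rollout is bounded for all time.*

*(ii) For every $\varphi:V^{m+2}\to\mathbb R$ that is Lipschitz in the maximum norm, almost surely*
$$\Big|\lim_{T\to\infty}\frac1T\sum_{t=1}^T\varphi(\hat y_t,\dots,\hat y_{t+m+1})-\mathbb E\varphi(\bar u_0,\dots,\bar u_{m+1})\Big|\le\operatorname{Lip}(\varphi)\,\delta.$$

*(iii) With probability at least $1-p$, we have $|\hat y_k-\bar u_k|\le(4C+1)e^{\Lambda k}\delta$ for $1\le k\le n$.*

*Suppose instead that the transition probabilities are empirical frequencies from one independent filtered trajectory. For almost every such trajectory and all sufficiently long training records, the same conclusions hold, with $2\delta$ in (ii) and $2p$ in (iii).*

*Proof.* The rollout is a Markov chain on the finitely many words of length $m+1$ that have positive probability. It is stationary by construction, and its windows of length $m+2$ have the same law as those of $(y_t)$. This gives (i).

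By Birkhoff's theorem, a typical true trajectory contains each such word infinitely often, so the chain is irreducible. The ergodic theorem for finite chains and $|y_t-\bar u_t|\le\delta$ give (ii).

For (iii), let $G$ be the predictor of Theorem 1 with memory $m'=m-n$. Since $e^{-cm'}\le\delta$, with probability at least $1-p/2$ we have, for all $k\le n$,
$$|G_k-\bar u_k|\le2Ce^{\Lambda k}\delta,\qquad |G_k-y_k|\le(2C+1)e^{\Lambda k}\delta.$$
The window $(y_{-m'},\dots,y_0,\hat y_1,\dots,\hat y_n)$ has length $m+1$, so it has the same law as $(y_{-m'},\dots,y_n)$. The second inequality therefore also holds with $\hat y_k$ in place of $y_k$, with probability at least $1-p/2$. A union bound proves (iii).

Finally, the empirical transition probabilities converge almost surely and eventually have the correct support. The finite-time laws and the stationary law of an irreducible finite chain depend continuously on its transition probabilities. This proves the last statement. ∎

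Parts (i) and (ii) are classical features of Markov approximation. The new point is (iii): the same model forecasts at the precision of its data. Part (ii) covers energy spectra, spatial covariances, and temporal covariances at lags up to $(m+1)\Delta$, since these are Lipschitz on bounded sets.

## 4. Benchmark equations and sharpness

### 4.1. Kuramoto–Sivashinsky and Navier–Stokes equations

Consider the two chaotic benchmarks of [1] on periodic domains:
$$\partial_tu+\partial_x\big(\tfrac12u^2+\partial_xu+\partial_x^3u\big)=0,\qquad \partial_t\omega+\nabla\cdot(\omega\mathbf v-\nu\nabla\omega-\mathbf f)=0.$$
The period is arbitrary, $\nu>0$, and $\mathbf f$ is smooth and steady. Take $\mathcal H$ to be mean-zero $H^2$ for the first equation and mean-zero $H^1$ vorticity for the second.

In each case the leading operator is positive and self-adjoint, and $\mathcal H$ is the domain of its square root. The remaining terms form a continuous polynomial map $\mathcal H\to L^2$. Solutions are global, and depend analytically on their initial data [27, §3.4]. This gives (A1).

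Both equations have compact global attractors [28,29]. Parabolic smoothing makes $DS$ compact. Backward uniqueness for the equations and their linearizations [28, Ch. III] gives the two injectivity statements in (A2).

Theorems 1–3 therefore hold for both equations, for every cutoff, every $\Delta>0$ and every $S$-ergodic measure. This includes the cutoffs $12$ and $8$ used in [1]. For unforced Burgers dynamics with fixed mean, the attractor is a single point, and our results say nothing about the transient studied there.

### 4.2. Sensitivity to noise and to the hypotheses

*The factor $\delta e^{\lambda_1k}$ is necessary in general.* Take $S(z_1,z_2)=(z_1^2z_2,z_1z_2)$ on $\mathbb C^2\cong\mathbb R^4$. Let $\mathcal A$ be the unit torus with Haar measure. Then (A1)–(A2) hold, and $\lambda_1=\log\frac{3+\sqrt5}2$. Observe the full state with independent Gaussian noise of variance $\sigma^2$ in each real coordinate, so that the level is $\delta=2\sigma$.

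Translate the initial angles by $\sigma/2$ along the unstable eigenvector. This preserves $\mu$. For a fixed initial state, the two laws of the entire observed past have relative entropy at most $\frac18\sum_{j\le0}e^{2\lambda_1j}<\frac14$. Their total variation distance is therefore below $\frac12$.

If $\sigma e^{\lambda_1k}\le1$, the two states at time $k$ are at least $\sigma e^{\lambda_1k}/\pi$ apart. Averaging over $\mu$, every predictor errs by at least $\delta e^{\lambda_1k}/(4\pi)$ with probability at least $\frac14$, even with infinite memory.

*Analyticity cannot be weakened to smoothness.* Take a smooth horseshoe with its fair Bernoulli measure, and a smooth function $\xi$ equal to $\pm1$ on its two strips. Add a coordinate that evolves by $w_{t+1}=w_t/2+\xi(u_t)$, and observe only $w$. The exact past of $w$ is independent of $\xi(u_t)$. Every forecast of $w_{t+1}$ therefore errs by at least $1$ with probability at least $\frac12$.

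## 5. Conclusions

We proved that finite-memory, flux-form closure is valid at every cutoff for analytic dissipative systems in statistical equilibrium. The forecast error is linear in the observation noise and exponentially small in the memory length. The estimate passes to trained operators through their excess risk. A single conservative model attains it while remaining bounded and statistically accurate for all time.

Several limitations remain. The bounds hold with high probability under an ergodic measure, rather than for every initial state. The horizon is fixed before the noise is sent to zero. The constants $C,m_0,\delta_0$ are not computable from the proof, so (13) is an asymptotic sufficient condition, and we do not show that logarithmic memory is necessary. Theorem 2 uses an unsquared loss and does not assert that gradient descent reaches small excess risk. The model of Theorem 3 may be very large, and we give no sample complexity for it. No numerical experiments were performed. Effective constants, and efficient neural realizations of Theorem 3, are natural next steps.
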